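\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tdt}{\times\dots\times}
\newcommand{\otdot}{\otimes\dots\otimes}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Equations of the tangential variety]{Equations of the tangential variety of the Segre variety via Rayleigh differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Oeding's theorem that the cubics and quartics of Landsberg and Weyman cut out the tangential variety of a Segre product of projective lines. When a tensor is written as a multiaffine polynomial, the equations yield two identities among its Rayleigh differences. From these we read off bases in which the polynomial has degree at most one. The proof also covers projective spaces of any dimension, once the equations of the subspace variety are added.
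\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_n$ be finite-dimensional complex vector spaces, each of dimension at least two. The tensors of rank one form the Segre variety in $\PP(V_1^*\otdot V_n^*)$, and the union of its embedded tangent spaces is its \emph{tangential variety}, which we call $\tau$.

Under $G=GL(V_1)\tdt GL(V_n)$, the space $S^d(V_1\otdot V_n)$ of forms of degree $d$ splits into irreducible modules $S_{\pi_1}V_1\otdot S_{\pi_n}V_n$, where the $\pi_i$ are partitions of $d$. Let $M_3$ be the sum of all the modules of cubics in which four of the $\pi_i$ are $(2,1)$ and the rest are $(3)$. Let $M_4$ be the sum of all the modules of quartics in which three of the $\pi_i$ are $(2,2)$ and the rest are $(4)$. Empty sums are zero. For products of projective lines, Landsberg and Weyman predicted the following.

\begin{conjecture}[{\cite[Conjecture 7.6]{LW}}]\label{conj}
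If $\dim V_i=2$ for all $i$, then $M_3$, $M_4$ and the modules of quadrics with four or more $\bigwedge^2$ factors generate the ideal of $\tau$.
\end{conjecture}

For larger $V_i$ one also needs the \emph{subspace variety} $\Sub$. It consists of the $[T]$ for which each contraction $V_i\to\bigotimes_{j\ne i}V_j^*$ defined by $T$ has rank at most two, so it is cut out by the $3\times3$ minors of these $n$ maps. We write $\V(M)$ for the common zero set of the polynomials in $M$. Our purpose is to give a simple proof of Oeding's set-theoretic form of the conjecture, in which no quadrics are needed.

\begin{theorem}[Oeding \cite{Otan}]\label{main}
If $\dim V_i=2$ for all $i$, then $\tau=\V(M_3+M_4)$ as sets. In arbitrary dimensions, $\tau=\V(M_3+M_4)\cap\Sub$.
\end{theorem}

\begin{remark}
The first statement is the one proved in \cite{Otan}, where the reduction to dimension two is quoted from \cite{LW}. We prove both statements at once. The intersection with $\Sub$ cannot be omitted: for $n=2$ we have $M_3=M_4=0$, but a matrix of rank three is not in $\tau$.
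\end{remark}

The proof in \cite{Otan} starts from the theorem, conjectured in ideal-theoretic form by Holtz and Sturmfels \cite{HS} and proved in \cite{Opm}, that $M_4$ cuts out the variety of principal minors of symmetric matrices. It then uses computer algebra to pull the cubics back to symmetric matrices, and identifies the image of their zero set with $\tau$ by arguments of invariance, irreducibility and dimension. Oeding and Raicu \cite{OR} later proved Conjecture \ref{conj} in full, and extended it to Segre--Veronese varieties, by a calculus of Young tabloids and graphs. Sturmfels and Zwiernik \cite{SZ} showed that an affine chart of $\tau$ is toric in cumulant coordinates, and Micha\l ek, Oeding and Zwiernik \cite{MOZ} developed this further.

The work closest to ours in method is that of Al Ahmadieh and Vinzant \cite{AV}, who reproved the theorem on principal minors using Rayleigh differences of multiaffine polynomials. These are familiar from the theory of stable polynomials \cite{Br}, and Shpilka and Volkovich \cite{SV} used them to detect factorizations. Their behavior under products and changes of bases, and the expression of Cayley's hyperdeterminant as the discriminant of one of them, are all in \cite[\S\S1--3]{AV}. Moreover, the constant terms of our identities \eqref{cubic} and \eqref{quartic} are among the cumulant relations listed in \cite[\S4]{SZ}. What we add is that these two identities can be solved directly, by unique factorization and one differentiation. The theorem on principal minors is therefore not needed, and neither is any computer calculation or dimension count. Beyond elementary algebra, we use only textbook facts about the weights of Schur modules.

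The paper runs as follows. In Section \ref{multiaffine} we attach a polynomial $f$ to a tensor and a choice of bases. In Section \ref{equations} we check that $M_3$ and $M_4$ vanish on $\tau$, and we extract one identity for $f$ from each of them. In Section \ref{solving} we use the two identities to make $f$ linear, and in Section \ref{conclusion} we deduce Theorem \ref{main}.

\section{The tangential variety and multiaffine polynomials}\label{multiaffine}

We regard $T\in V_1^*\otdot V_n^*$ as a multilinear form on $V_1\tdt V_n$. Choose a basis $e_i^0,e_i^1,\dots$ of each $V_i$. The products $e_1^{s_1}\otdot e_n^{s_n}$ are coordinates on the space of tensors, and we call the number of nonzero $s_i$ the \emph{level} of such a coordinate. For $I\subset\{1,\dots,n\}$, let $X_I$ be the coordinate with $s_i=1$ for $i\in I$ and $s_i=0$ for $i\notin I$.

By the product rule, the affine tangent space to the Segre variety at $\alpha_1\otdot\alpha_n$ consists of the tensors
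\begin{equation}\label{tangent}
\sum_{i=1}^n\alpha_1\otdot\alpha_{i-1}\otimes\beta_i\otimes\alpha_{i+1}\otdot\alpha_n,\qquad \beta_i\in V_i^*.
\end{equation}
Taking $\alpha_i$ to be the first vector of the dual basis, we obtain the criterion
\begin{equation}\label{criterion}
[T]\in\tau\iff\text{in some bases, all coordinates of level $\ge2$ vanish at $T$.}
\end{equation}

To $T$ and the chosen bases we attach the polynomial
\[
f=T(e_1^0+x_1e_1^1,\ \dots,\ e_n^0+x_ne_n^1)=\sum_I X_I(T)\prod_{i\in I}x_i.
\]
It is \emph{multiaffine}, meaning that it has degree at most one in each variable. Denote its partial derivatives by $f_i$, $f_{ij}$, and so on. Its \emph{Rayleigh differences} are
\[
\Delta_{ij}=f_if_j-ff_{ij},\qquad i\ne j.
\]
If $f=a+bx_i+cx_j+dx_ix_j$ with $a,b,c,d$ free of $x_i$ and $x_j$, then $\Delta_{ij}=bc-ad$. Hence $\Delta_{ij}$ is free of $x_i$ and $x_j$, and has degree at most two in each other variable.

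For $r\in\CC$, the \emph{inversion at $x_k=r$} is the change of basis that replaces the pair $(e_k^0,e_k^1)$ by $(e_k^1,\,e_k^0+re_k^1)$. If $f=P+x_kQ$ with $P,Q$ free of $x_k$, then the inversion replaces $f$ by
\[
Q+x_k(P+rQ)=x_k\,f(x_1,\dots,r+1/x_k,\dots,x_n).
\]
The formula $\Delta_{ij}=bc-ad$ shows that its effect on Rayleigh differences is
\begin{equation}\label{inversion}
\Delta_{ij}\longmapsto
\begin{cases}
-\Delta_{ij}&\text{if }k\in\{i,j\},\\
x_k^2\,\Delta_{ij}(x_1,\dots,r+1/x_k,\dots,x_n)&\text{if }k\notin\{i,j\}.
\end{cases}
\end{equation}

\section{The Landsberg--Weyman polynomials and Rayleigh differences}\label{equations}

\subsection{Background and notation}
The \emph{weight} of a monomial in the coordinates records how often each $e_i^s$ occurs in it. A \emph{weight vector} is a polynomial whose monomials all have the same weight. Let $U\subset G$ be the unipotent subgroup that adds to each $e_i^s$ a linear combination of $e_i^0,\dots,e_i^{s-1}$. We use two standard facts \cite[Lectures 14 and 15]{FH}.
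\begin{enumerate}
\item[(a)] A module $S_{\pi_1}V_1\otdot S_{\pi_n}V_n$ is spanned by weight vectors. In each of its weights, the number of occurrences of $e_i^0$ is at most the first part of $\pi_i$.
\item[(b)] A nonzero $U$-invariant vector of weight $(\pi_1,\dots,\pi_n)$ generates a $G$-module isomorphic to $S_{\pi_1}V_1\otdot S_{\pi_n}V_n$.
\end{enumerate}
We put $\disc_t(at^2+bt+c)=b^2-4ac$, also when $a=0$.

\subsection{Vanishing on the tangential variety}
The following inclusion is due to Landsberg and Weyman \cite{LW}; see also \cite{OR}.

\begin{prop}\label{vanishing}
The polynomials in $M_3$ and $M_4$ vanish on $\tau$.
\end{prop}

\begin{proof}
Let $[T]\in\tau$, and choose bases as in \eqref{criterion}. By (a), in any monomial of a polynomial in $M_3$ the levels of the three coordinates add up to at least $4\cdot1=4$. For $M_4$, the levels of the four coordinates add up to at least $3\cdot2=6$. In both cases one of the coordinates has level at least two, so the monomial vanishes at $T$.
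\end{proof}

\subsection{Two identities}
In the other direction, we need just one type of cubic and one type of quartic.

\begin{prop}\label{identities}
Suppose that $M_3$ and $M_4$ vanish at $T$. Then, for every choice of bases,
\begin{align}
\Delta_{ij}\Delta_{kl}&=\Delta_{ik}\Delta_{jl}&&\text{for all distinct }i,j,k,l,\label{cubic}\\
\disc_{x_k}\Delta_{ij}&=0&&\text{for all distinct }i,j,k.\label{quartic}
\end{align}
\end{prop}

\begin{proof}
Consider the following minor of a flattening, and Cayley's hyperdeterminant:
\[
F=\det\begin{pmatrix}X_\emptyset&X_j&X_k\\X_i&X_{ij}&X_{ik}\\X_l&X_{jl}&X_{kl}\end{pmatrix},
\qquad H=\disc_t\det(A+tB),
\]
where
\[
A=\begin{pmatrix}X_\emptyset&X_j\\X_i&X_{ij}\end{pmatrix},\qquad
B=\begin{pmatrix}X_k&X_{jk}\\X_{ik}&X_{ijk}\end{pmatrix}.
\]
The action of $U$ on the $X_I$ is generated by the substitutions $e_\nu^1\mapsto e_\nu^1+ce_\nu^0$. Such a substitution adds $cX_{I\setminus\{\nu\}}$ to $X_I$ if $\nu\in I$, and fixes $X_I$ otherwise. On the matrix defining $F$, it acts trivially or adds a multiple of the first row or column to another. So $F$ is $U$-invariant.

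The same is true of $H$. For $\nu=i$ or $j$, the substitution performs one and the same row or column operation on $A$ and $B$. For $\nu=k$ it replaces $B$ by $B+cA$. This translates the variable $t$ in $\det(tA+B)$, a polynomial with the same discriminant as $\det(A+tB)$.

Each of $i,j,k,l$ appears exactly once among the subscripts of any monomial of $F$, so $F$ has weight $(2,1)$ in these four factors and $(3)$ in the others. Each of $i,j,k$ appears exactly twice in any monomial of $H$, so $H$ has weight $(2,2)$ in these three factors and $(4)$ in the others. By (b), $F\in M_3$ and $H\in M_4$. Thus $F(T)=H(T)=0$, whichever bases are used to form $F$ and $H$.

Now fix the bases that define $f$, let $p\in\CC^n$, and form $F$ and $H$ with each $e_\nu^0$ replaced by $e_\nu^0+p_\nu e_\nu^1$. Then $X_I(T)$ becomes the partial derivative $f_I(p)$. The expansion
\begin{multline*}
X_\emptyset F=(X_iX_j-X_\emptyset X_{ij})(X_kX_l-X_\emptyset X_{kl})\\
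-(X_iX_k-X_\emptyset X_{ik})(X_jX_l-X_\emptyset X_{jl})
\end{multline*}
gives \eqref{cubic} at $p$. The value of $\det(A+tB)$ at $T$ is $-\Delta_{ij}(p_1,\dots,p_k+t,\dots,p_n)$, so $H(T)=0$ gives \eqref{quartic} at $p$. As $p$ is arbitrary, both identities follow.
\end{proof}

\section{Solving the identities}\label{solving}

To see what to expect, take $\alpha_i$ in \eqref{tangent} to correspond to the polynomial $x_i-r_i$. Then $\Delta_{ij}$ is a constant multiple of $\prod_{k\ne i,j}(x_k-r_k)^2$. This suggests finding the point of tangency from the double roots of the Rayleigh differences, and sending those roots to infinity.

\begin{prop}\label{linear}
Suppose that \eqref{cubic} and \eqref{quartic} hold for $T$ in every choice of bases. Then any choice of bases can be changed by inversions into one in which $f$ has total degree at most one.
\end{prop}

\begin{proof}
We may assume $f\ne0$. Since $f$ is multiaffine, its irreducible factors involve pairwise disjoint sets of variables. If $f=(x_k-r)h$, then the inversion at $x_k=r$ replaces $f$ by $h$. So we may assume that every irreducible factor of $f$ involves at least two variables. If $f$ is now constant we are done. Otherwise, number the variables that occur in $f$ as $x_1,\dots,x_m$, where $m\ge2$. From here on all indices lie in $\{1,\dots,m\}$.

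\smallskip
\textbf{Claim 1:} Every $\Delta_{ij}$ is nonzero.

Write $f=gh$, where $g$ is the irreducible factor that involves $x_i$. If $x_j$ occurs in $h$, then $\Delta_{ij}=(g_ih)(gh_j)-gh\,g_ih_j=0$. If $x_j$ occurs in $g$, then
\[
\Delta_{ij}=h^2(g_ig_j-gg_{ij})\ne0,
\]
because $g$ divides neither $g_i$ nor $g_j$, which are nonzero and of smaller degree. If $f$ had two irreducible factors, we could take $x_i,x_j$ from one and $x_k,x_l$ from the other. The left side of \eqref{cubic} would then be nonzero and the right side zero. So $f$ is irreducible, and the claim follows.

\smallskip
If $m=2$, then either $f$ has degree one, or $f=a(x_1-r)(x_2-s)+b$ for some constants $a,b,r,s$. In the second case the inversion at $x_1=r$ turns $f$ into $a(x_2-s)+bx_1$. We therefore assume $m\ge3$.

\smallskip
\textbf{Claim 2:} After further inversions, every $\Delta_{ij}$ is a nonzero constant.

Fix $k$, and let $K$ be the field of rational functions in the $x_i$ with $i\ne k$. In \eqref{cubic}, the factors $\Delta_{kl}$ and $\Delta_{ik}$ are nonzero elements of $K$, so $\Delta_{ij}$ and $\Delta_{jl}$ are proportional in $K[x_k]$. Changing one index at a time, we see that all the $\Delta_{ij}$ with $i,j\ne k$ are proportional in $K[x_k]$. (If $m=3$ there is only one of them.) Dividing any of them by its leading coefficient therefore gives the same monic polynomial $q\in K[x_k]$.

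For each $i\ne k$ we can compute $q$ from some $\Delta_{ij}$, which is free of $x_i$. Hence $q$ is free of every such $x_i$, that is, $q\in\CC[x_k]$. It has degree at most two, and its discriminant vanishes by \eqref{quartic}. So $q=1$, or $q=(x_k-r)^2$ for some $r\in\CC$.

In the first case no Rayleigh difference involves $x_k$. In the second case, apply the inversion at $x_k=r$. By \eqref{inversion}, this divides each $\Delta_{ij}$ with $i,j\ne k$ by $q$, and changes the sign of each $\Delta_{ik}$. Thus $x_k$ disappears from all the Rayleigh differences, they remain nonzero, and none of them acquires a new variable. Doing this for $k=1,\dots,m$ in turn proves the claim.

\smallskip
\textbf{Claim 3:} Now $f$ has degree at most one.

Let $j\ne k$, and choose a third index $i$. By Claim 2,
\[
0=\frac{\partial\Delta_{ij}}{\partial x_k}=f_{ik}f_j+f_if_{jk}-f_kf_{ij}-ff_{ijk}.
\]
Adding the same equation with $j$ and $k$ exchanged, and dividing by two, gives
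\[
f_if_{jk}=ff_{ijk}.
\]
The polynomials $f$ and $f_i$ are coprime, since $f_if_j-ff_{ij}$ is a nonzero constant. So $f$ divides $f_{jk}$, and comparing degrees gives $f_{jk}=0$. Since $f$ is still a multiaffine polynomial in $x_1,\dots,x_m$, it has degree at most one.
\end{proof}

\section{Conclusion}\label{conclusion}

We can now prove Theorem \ref{main}. When all the $V_i$ have dimension two, $\Sub$ is the whole space, so it is enough to prove the second statement.

The tensor \eqref{tangent} lies in $\langle\alpha_1,\beta_1\rangle\otdot\langle\alpha_n,\beta_n\rangle$, so $\tau\subset\Sub$. Proposition \ref{vanishing} gives $\tau\subset\V(M_3+M_4)$.

Conversely, let $[T]\in\V(M_3+M_4)\cap\Sub$. Choose bases in which every $e_i^s$ with $s\ge2$ lies in the kernel of the contraction $V_i\to\bigotimes_{j\ne i}V_j^*$. Then all coordinates other than the $X_I$ vanish at $T$. This remains true after inversions, which do not move the $e_i^s$ with $s\ge2$. By Propositions \ref{identities} and \ref{linear}, we can apply inversions until $f$ has degree at most one, that is, until $X_I(T)=0$ whenever $|I|\ge2$. All coordinates of level at least two then vanish at $T$, and $[T]\in\tau$ by \eqref{criterion}. \qed

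\end{document}
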